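# A short proof that layered scalar codes achieve the MIMO wiretap capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khina, Kochman and Khisti showed that independent scalar Gaussian wiretap codes with successive interference cancellation achieve the secrecy capacity of the Gaussian MIMO wiretap channel, for every joint unitary triangularization. We give a short, self-contained proof. The main step is to count each random codebook as part of the secret. One application of the chain rule then bounds the MIMO leakage by a sum of scalar leakages. This gives exponentially small leakage for every triangularization. The capacity formula follows from Cauchy–Binet, and the converse from one linear estimate.

## 1. The theorem

Logarithms are natural, $A^*$ is the adjoint of $A$, and $A^+$ is its pseudoinverse. Over $n$ channel uses, Alice sends $X_A\in\mathbb C^{N\times n}$ subject to

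$$\tfrac1n\,\mathbb E[X_AX_A^*]\preceq\bar K. \tag{1}$$

Bob and Eve receive $Y_r=H_rX_A+Z_r$ for $r=B,E$, where the noise entries are i.i.d. $\mathcal{CN}(0,1)$. No rank assumption is made on $H_B$, $H_E$ or $\bar K$. Write

$$I_S(K)=\log\frac{\det(I+H_BKH_B^*)}{\det(I+H_EKH_E^*)},\qquad \Gamma_r(F)=I+F^*H_r^*H_rF .$$

Then $I_S(FF^*)=\log\det\Gamma_B(F)-\log\det\Gamma_E(F)$.

**The covariance.** Fix a square matrix $S$ with $SS^*=\bar K$. Two positive definite forms can be diagonalized simultaneously, so there is an invertible $P=(p_1,\dots,p_N)$ with

$$P^*\Gamma_E(S)P=I,\qquad P^*\Gamma_B(S)P=\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_N). \tag{2}$$

Order the columns so that $\lambda_i>1$ exactly for $i\le L$. Let $\Pi$ be the orthogonal projection onto the span of $p_1,\dots,p_L$, and put

$$C_s=\sum_{i\le L}\log\lambda_i,\qquad K_0=S\Pi S^* .$$

The $\lambda_i$ are the squared generalized singular values of [1], and $K_0$ is the covariance used there.

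**The layered scheme of [1].** Choose any square $F=(f_1,\dots,f_N)$ with $FF^*=K_0$. Factor $\Gamma_r(F)=T_r^*T_r$, with $T_r$ upper triangular and with positive diagonal. Call the diagonals $(b_k)$ for Bob and $(e_k)$ for Eve. Taking $F=K_0^{1/2}V$ covers every joint unitary triangularization

$$\begin{pmatrix}H_rK_0^{1/2}\\ I\end{pmatrix}=U_r\begin{pmatrix}T_r\\0\end{pmatrix}V^*,\qquad r=B,E .$$

Layer $k$ has a codebook $\mathcal C_k$ of row vectors $c_k(m,j)\in\mathbb C^n$, indexed by $m\le\lceil\exp(nR_k)\rceil$ and $j\le\lceil\exp(n\tilde R_k)\rceil$. All entries of all codebooks are i.i.d. $\mathcal{CN}(0,\rho)$, with $\rho$ slightly below $1$.

The message is $M=(M_1,\dots,M_N)$, and Alice draws dummy indices $J_1,\dots,J_N$. All these indices are uniform and independent. She sends $X_A=FX$, where row $k$ of $X$ is $X_k=c_k(M_k,J_k)$.

Bob works from $k=N$ down to $1$. He subtracts the layers already decoded, filters with column $k$ of $H_BFT_B^{-1}$ (the matrix $\tilde U_B$ of [1]), and applies a scalar nearest-neighbour decoder.

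Call layer $k$ *active* if $f_k\ne0$. The other layers transmit nothing. They get $R_k=\tilde R_k=0$, and Bob skips them.

**Theorem.**

**(a)** We have $\max_{0\preceq K\preceq\bar K}I_S(K)=I_S(K_0)=C_s$. For every $F$ as above, $b_k>e_k$ on each active layer, and
$$\sum_{k\text{ active}}\log(b_k^2/e_k^2)=C_s .$$

**(b)** Fix any such $F$. Give the active layers the rates
$$R_k=\log(b_k^2/e_k^2)-2\varepsilon,\qquad \tilde R_k=\log e_k^2+\varepsilon ,$$
where $\varepsilon>0$ is small enough that these $R_k$ are positive. For every $\rho<1$ close enough to $1$ there is $\gamma>0$ with the following property. With probability tending to $1$ as $n\to\infty$, the drawn codebooks give a code that satisfies (1) and
$$\Pr(\hat M\ne M)\le \exp(-\gamma n),\qquad I(M;Y_E)\le \exp(-\gamma n).$$

**(c)** No sequence of codes satisfying (1), with vanishing error probability and $I(M;Y_E)=o(n)$, has asymptotic rate above $C_s$.

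Thus scalar wiretap codes designed for the signal-to-noise ratio (SNR) pairs $(b_k^2-1,\,e_k^2-1)$ achieve the secrecy capacity for every triangularization. This is the main theorem of [1], Theorem 5, which is proved there with weak secrecy. Our statement also contains Theorem 3 of [1] (the capacity formula) and Theorem 4 (strong secrecy when $V$ diagonalizes Eve's channel). We do not treat the dirty-paper and broadcast variants in [1].

## 2. Previous proofs and what is new

**The capacity.** Khisti and Wornell [2] and Oggier and Hassibi [3] found the capacity under a total power constraint by a minimax argument. Liu and Shamai [4] proved that under a covariance constraint it equals $\max I_S$, using KKT conditions and channel enhancement. The technical-report version of [4] also proposes a secure V-BLAST architecture. Bustin, Liu, Poor and Shamai [5] found $C_s$ and $K_0$, using an explicit enhanced channel and the I–MMSE relation.

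**The layered theorem.** The proof in [1] imports the converse from [4] and has three further parts:

- It maximizes $I_S$ by differentiating generalized singular values (Appendix A).
- It evaluates $I_S(K_0)$ by truncating a generalized singular value decomposition (Appendix B).
- It proves secrecy through upper and lower bounds on multi-layer equivocations (Appendix C). This uses a decoder for Eve, typicality, and a lemma of Chia and El Gamal [6].

Its strong-secrecy case additionally cites a scalar strong-secrecy theorem.

**Multiple-access methods.** Strong secrecy for independent codebooks can also be approached through multiple-access resolvability [7, 8, 9]. For example, [9] bounds total variation for finite alphabets under one rate condition per subset of users. Closest to our argument is the successive-cancellation covering lemma of Chakraborty, Nema and Sen [10]. It treats one sender at a time, in trace distance, for finite-dimensional quantum channels. Distance bounds of this kind need a further step to become bounds on mutual information.

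**What is new.** The contribution is the proof.

1. Inequality (6) below replaces the secrecy analysis. As in [1], Eve is given the layers above $k$. The difference is that [1] conditions on all the codebooks, so the layers below $k$ are not Gaussian and must be controlled separately. We apply the chain rule to the codebooks as well, which makes those layers *exactly* Gaussian noise. No typicality, multi-user covering lemma or change of secrecy metric is needed, and strong secrecy follows for every $F$.
2. Identity (4), with Cauchy–Binet, replaces Appendices A and B.
3. The converse is proved rather than imported. It combines the enhanced receiver of [5] with the linear-estimate bound on conditional entropy used in [2]. It needs no optimality conditions, I–MMSE relation or single-letter capacity formula.

We use only textbook linear algebra and probability, the chain rule, data processing, Fano's inequality and the Gaussian maximum-entropy bound.

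## 3. Two classical lemmas

We prove both lemmas so that no work is left to a citation. The first combines Shannon's coding theorem with soft covering for the scalar Gaussian channel. The Jensen argument follows [11, 12].

**Lemma 1.** Let $\mathcal C$ be one random codebook as above, with $\rho=1$ and rates $R,\tilde R\ge0$. Let $X=c(M,J)$ and $Y=\sqrt s\,X+Z$, where $s\ge0$ and $Z\sim\mathcal{CN}(0,I_n)$ is independent noise.

(i) If $R+\tilde R<\log(1+s)$, the average error probability of nearest-neighbour decoding of $(M,J)$ is exponentially small in $n$.

(ii) If $\tilde R>\log(1+s)$, then $I(M,\mathcal C;Y)$ is exponentially small in $n$.

*Proof.* Let $q$ be the density of $Y\sim\mathcal{CN}(0,(1+s)I_n)$, and let $\ell(x,y)=p(y|x)/q(y)$. For the transmitted word,

$$\ell_0:=\ell(X,Y)=(1+s)^n\exp\Delta,\qquad \Delta=\frac{\|Y\|^2}{1+s}-\|Z\|^2 .$$

Given $(M,J)$, every other word $X'$ is independent of $(X,Y)$. Hence $\ell(X',Y)$ has conditional mean $1$ given $(M,J,X,Y)$.

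An error requires $\ell(X',Y)\ge\ell_0$ for some such word. Markov's inequality and the union bound give

$$\Pr(\text{error})\le\mathbb E\min\{1,|\mathcal C|/\ell_0\}.$$

With $\nu=\lceil\exp(n\tilde R)\rceil$, Jensen's inequality over the other words gives

$$I(M,\mathcal C;Y)=\mathbb E\log\Big(\frac1\nu\sum_{j\le\nu}\ell(c(M,j),Y)\Big)\le\mathbb E\log(1+\ell_0/\nu).$$

For $0<\theta<1/2$ we have $\min\{1,u\}\le u^\theta$ and $\log(1+u)\le u^\theta/\theta$. Each of the two terms defining $\Delta$ is a sum of $n$ independent unit exponentials. By Cauchy–Schwarz, $\mathbb E\exp(\pm\theta\Delta)\le(1-4\theta^2)^{-n/2}$.

If $\delta>0$ is the gap in the relevant rate inequality, the corresponding bound is therefore at most a constant times

$$\big[\exp(-\theta\delta)\,(1-4\theta^2)^{-1/2}\big]^n .$$

The bracket is below $1$ for small $\theta$. ∎

The second lemma is the usual identity behind MMSE successive cancellation; see, for example, [13].

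**Lemma 2.** Let $G=(g_1,\dots,g_N)$ and $I+G^*G=T^*T$, with $T$ upper triangular and with positive diagonal $(t_k)$. Let $w$ be column $k$ of $GT^{-1}$, and put $\Sigma=I+\sum_{j<k}g_jg_j^*$. Then

$$w=\Sigma^{-1}g_k/t_k,\qquad g_k^*\Sigma^{-1}g_k=t_k^2-1. \tag{3}$$

*Proof.* Let $v$ be column $k$ of $T^{-1}$, so that $w=Gv=\sum_{j<k}v_jg_j+g_k/t_k$. The vector $v+G^*w=T^*Tv$ is column $k$ of the lower triangular matrix $T^*$. Its first $k$ entries give

$$g_j^*w=-v_j\quad(j<k),\qquad g_k^*w=t_k-1/t_k .$$

The equations for $j<k$ yield $\Sigma w=g_k/t_k$. Substituting this into the last equation proves the second identity. ∎

## 4. The optimal covariance: proof of (a)

Recall that $AA^*\preceq BB^*$ implies $A=BQ$ for a contraction $Q$, namely $Q=B^+A$. So every $0\preceq K\preceq\bar K$ equals $(SQ)(SQ)^*$ for a square contraction $Q$. Directly from the definition of $\Gamma_r$,

$$\Gamma_r(SQ)=Q^*\Gamma_r(S)Q+(I-Q^*Q). \tag{4}$$

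**Upper bound.** By (2) and (4),

$$\Gamma_E(SQ)=\Phi^*\Phi,\qquad \Gamma_B(SQ)=\Phi^*(\Lambda\oplus I)\Phi,\qquad \Phi=\begin{pmatrix}P^{-1}Q\\(I-Q^*Q)^{1/2}\end{pmatrix}.$$

By Cauchy–Binet, $\det\Gamma_E(SQ)$ is the sum of the squared moduli of the $N\times N$ minors of $\Phi$. Likewise $\det\Gamma_B(SQ)$ is the same sum, with each term weighted by the product of the corresponding $N$ diagonal entries of $\Lambda\oplus I$. Every weight is at most $\lambda_1\cdots\lambda_L$. Hence $I_S(K)\le C_s$.

**Equality.** Take $Q=\Pi$. Use the basis consisting of $p_1,\dots,p_L$ followed by an orthonormal basis of $\ker\Pi$. In this basis the forms (4) have matrices $\operatorname{diag}(\lambda_1,\dots,\lambda_L,1,\dots,1)$ for Bob and $I$ for Eve. The ratio of their determinants does not depend on the basis, so $I_S(K_0)=C_s$.

**The layer rates.** Taking determinants in $\Gamma_r(F)=T_r^*T_r$ gives $\sum_k\log(b_k^2/e_k^2)=I_S(K_0)=C_s$. Inactive layers have $b_k=e_k=1$ by (3).

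Every nonzero $x$ in $\operatorname{range}F=\operatorname{range}K_0$ has the form $S\sum_{i\le L}a_ip_i$. By (2),

$$\|H_Bx\|^2-\|H_Ex\|^2=\sum_{i\le L}(\lambda_i-1)|a_i|^2>0. \tag{5}$$

Let layer $k$ be active, and let $v$ be column $k$ of $T_B^{-1}$. Then $H_Bf_k\neq0$ by (5), so $H_BFv\ne0$ by (3). Applying (5) to $x=Fv$ gives

$$1=v^*\Gamma_B(F)v>v^*\Gamma_E(F)v=\|T_Ev\|^2\ge(e_k/b_k)^2 ,$$

because entry $k$ of $T_Ev$ is $e_k/b_k$. ∎

## 5. The coding theorem: proof of (b)

Until the last step, take $\rho=1$ and treat the codebooks $\mathcal C=(\mathcal C_1,\dots,\mathcal C_N)$ as random. Define

$$W_k=(M_k,\mathcal C_k),\qquad Y_r^{(k)}=\sum_{j\le k}H_rf_jX_j+Z_r .$$

**Each layer sees a scalar Gaussian channel.** Fix $r$ and $k$, and use the notation of Lemma 2 with $G=H_rF$. Different layers are independent. Each $X_j$, averaged over its own codebook, has i.i.d. $\mathcal{CN}(0,1)$ entries. Thus $Y_r^{(k)}$ equals $g_kX_k$ plus noise that has i.i.d. $\mathcal{CN}(0,\Sigma)$ columns and is independent of $(W_k,J_k)$.

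Multiply by $\Sigma^{-1/2}$, and rotate $\Sigma^{-1/2}g_k$ onto the first coordinate axis. By (3), this invertible map turns $Y_r^{(k)}$ into the row

$$\sqrt{t_k^2-1}\;X_k+Z,\qquad Z\sim\mathcal{CN}(0,I_n),$$

together with rows of independent pure noise. If $g_k\ne0$, the displayed row is a nonzero multiple of $g_k^*\Sigma^{-1}Y_r^{(k)}$, and so of $w^*Y_r^{(k)}$. For $r=B$, the latter is Bob's filter output after correct cancellation.

**Reliability.** Bob errs only if some stage errs when given the correct higher layers. With those layers given, stage $k$ sees SNR $b_k^2-1$, and $R_k+\tilde R_k<\log b_k^2$. By Lemma 1(i) and the union bound, his average error probability is exponentially small.

**Secrecy.** By the chain rule,

$$\begin{aligned}
I(M;Y_E\mid\mathcal C)&\le I(W_1,\dots,W_N;Y_E)=\sum_k I(W_k;Y_E\mid W_{>k})\\
&\le\sum_k I\big(W_k;\,Y_E^{(k)},W_{>k},X_{>k}\big)=\sum_k I\big(W_k;Y_E^{(k)}\big).
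\end{aligned}\tag{6}$$

The second inequality holds because $Y_E$ is a function of $(Y_E^{(k)},X_{>k})$. The last equality holds because $(W_{>k},X_{>k})$ is independent of $(W_k,Y_E^{(k)})$.

An inactive layer contributes zero to the last sum. An active layer contributes exactly the quantity in Lemma 1(ii), with $s=e_k^2-1$. Since $\tilde R_k>\log e_k^2$, the sum is exponentially small.

**Fixing the codebooks.** For $\rho<1$, Bob's filter output is still a scalar Gaussian channel, and $Y_E^{(k)}$ is still equivalent to one. Their SNRs are continuous in $\rho$, and the rate inequalities above are strict. So for $\rho$ close enough to $1$ there is $\gamma>0$ such that, for large $n$, both the error probability and the leakage have codebook average at most $\exp(-2\gamma n)$. By Markov's inequality, both are at most $\exp(-\gamma n)$ with probability tending to $1$.

Finally, $\frac1nXX^*\to\rho I$ in $L^1$ by the law of large numbers. The same then holds for its conditional expectation given $\mathcal C$. With probability tending to $1$, therefore, $\frac1n\mathbb E[XX^*\mid\mathcal C]\preceq I$. In that event

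$$\tfrac1n\mathbb E[X_AX_A^*\mid\mathcal C]\preceq FF^*=K_0\preceq\bar K ,$$

which is (1). ∎

## 6. The converse: proof of (c)

Take any code satisfying (1), with a uniform message $M$ and a possibly randomized encoder. By (1), the columns of $X_A$ lie in the range of $S$ almost surely. Hence $X_A=S\Xi$, where $\Xi=S^+X_A$ satisfies $\frac1n\mathbb E[\Xi\Xi^*]\preceq I$. Put

$$G_r=H_rS,\qquad \Gamma=I+G_E^*G_E=(PP^*)^{-1},\qquad D=(\Lambda-I)_+^{1/2}P^{-1},$$

where $(\cdot)_+$ replaces negative diagonal entries by zero. By (2),

$$G_B^*G_B\preceq G_E^*G_E+D^*D,\qquad D\Gamma^{-1}D^*=(\Lambda-I)_+ . \tag{7}$$

Introduce an extra output $Y_D=D\Xi+Z_D$, with fresh standard Gaussian noise. By (7), $G_B=Q\binom{G_E}{D}$ for a contraction $Q$. Bob's channel can thus be simulated by applying $Q$ to $\binom{Y_E}{Y_D}$ and adding independent Gaussian noise with column covariance $I-QQ^*$. Data processing gives

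$$I(M;Y_B)-I(M;Y_E)\le I(M;Y_D\mid Y_E)\le h(Y_D\mid Y_E)-h(Z_D). \tag{8}$$

The last step uses $h(Y_D\mid Y_E,M)\ge h(Y_D\mid Y_E,M,\Xi)=h(Z_D)$.

Now subtract a linear estimate from $Y_D$:

$$U:=Y_D-D\Gamma^{-1}G_E^*Y_E=D\Gamma^{-1}(\Xi-G_E^*Z_E)+Z_D .$$

The matrices $\Xi$, $Z_E$ and $Z_D$ are independent, and the noises have mean zero. Using (7),

$$\tfrac1n\mathbb E[UU^*]\preceq D\Gamma^{-1}(I+G_E^*G_E)\Gamma^{-1}D^*+I=I+(\Lambda-I)_+ .$$

The right side has log-determinant $C_s$. The Gaussian maximum-entropy bound gives

$$h(Y_D\mid Y_E)\le h(U)\le h(Z_D)+nC_s .$$

Combining this with (8) and Fano's inequality,

$$\big(1-\Pr(\hat M\ne M)\big)\,H(M)\le nC_s+I(M;Y_E)+\log2 .$$

Divide by $n$ and let $n\to\infty$. ∎
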